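\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\Bord}{\Omega^{\mathrm{SO}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Manifold bundles over surfaces from regluing handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krannich and Reinhold's description of the bordism classes of smooth bundles over surfaces with highly connected almost parallelizable fiber. The bundles are built by cutting a given manifold along handlebodies. This needs only classical handle theory and Cerf's theorem, and works for all fibers of genus at least $3$. The original statement turns out to fail for certain exotic fibers. We characterize these and exhibit one in dimension $10$.
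\end{abstract}

\maketitle

The total space of a bundle of closed oriented manifolds over a surface has signature zero if the monodromy acts trivially on rational cohomology \cite{CHS57}. In general the signature can be nonzero \cite{Ati69}, but it is always a multiple of $4$, and $4$ occurs \cite{Mey72,Mey73}. Krannich and Reinhold \cite{KR20} asked for the whole bordism class when the fiber is a prescribed closed connected oriented $2n$-manifold $M$, that is, for the image of the morphism
\begin{equation}\label{eq:total}
\Bord_2(\mathrm{BDiff}^+(M))\longrightarrow\Bord_{2n+2}
\end{equation}
that sends a smooth $M$-bundle to its total space. Write $W_g=\sharp^g(S^n\times S^n)$, let the \emph{genus} $g(M)$ be the largest $g$ for which $W_g$ is a connected summand of $M$, and let
\[\Lambda=\mathrm{im}\big(\Omega^{\langle n\rangle}_{2n+2}\to\Bord_{2n+2}\big)\cap\sigma^{-1}(4\cdot\Z)\]
be the group of classes of $n$-connected manifolds with signature divisible by $4$. Their main theorem \cite[Thm A]{KR20} concerns $(n-1)$-connected almost parallelizable $M$. It asserts that the image of \eqref{eq:total} lies in $\Lambda$, and that it equals $\Lambda$ if $g(M)\ge5$, or if $2n=2$ and $g(M)\ge3$. The substantial half is the existence of the bundles, which we prove in the following form.

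\begin{bigthm}\label{thm:A}
If $g(M)\ge3$, then every class in $\Lambda$ is represented by the total space of a smooth $M$-bundle over a closed oriented surface with a trivial $D^{2n}$-subbundle.
\end{bigthm}

The other half is false as stated and needs a correction. Let $\Diff(M,D^{2n})$ be the group of diffeomorphisms that fix a neighborhood of a disk pointwise. The \emph{collar twist} $\tau_M\in\pi_0\Diff(M,D^{2n})$ rotates the spheres in a collar of this disk by a loop generating $\pi_1\SO(2n)$. We call $M$ \emph{exceptional} if $n\ge3$ is odd and $\tau_M$ is a nontrivial element of the commutator subgroup of $\pi_0\Diff(M,D^{2n})$.

\begin{bigthm}\label{thm:B}
Let $M$ be $(n-1)$-connected and almost parallelizable.
\begin{enumerate}
\item The total space of an $M$-bundle over a surface with a trivial $D^{2n}$-subbundle lies in $\Lambda$.
\item The image of \eqref{eq:total} lies in $\Lambda$ if and only if $M$ is not exceptional.
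\item No $W_g$ is exceptional. If $g\ge3$ and $\Sigma$ is a homotopy $10$-sphere with nonzero $\alpha$-invariant, then $W_g\sharp\Sigma$ is exceptional: it is the fiber of a bundle over a surface whose total space has odd $\hat A$-genus.
\end{enumerate}
\end{bigthm}

Together, the two theorems prove \cite[Thm A]{KR20} for every $M$ for which it is true, with the genus bound $3$ in all dimensions. For $\mathrm{BDiff}(M,D^{2n})$ in place of $\mathrm{BDiff}^+(M)$, they prove it without exception.

\begin{nrem}
The argument for the inclusion in \cite{KR20} deduces from the existence of a section that the tangent bundle of the total space lifts to $\mathrm{BSO}\langle n\rangle$. This requires the section to have trivial normal bundle, which fails already for the nontrivial linear $S^{2n}$-bundle over $S^2$.
\end{nrem}

\subsection*{Regluing handlebodies}
For $n\ge3$ odd, the proof of Theorem~\ref{thm:A} consists of three observations about the handlebody $V=\natural^3(S^n\times D^{n+1})$ bounding $W_3$.
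\begin{enumerate}
\item Cutting along $V$ and regluing by a product of commutators changes the bordism class by a $W_3$-bundle over a surface (Lemma~\ref{lem:reglue}).
\item Every diffeomorphism of $V$ that has determinant $1$ on $\oH_n(V)$ is a product of commutators up to isotopy (Proposition~\ref{prop:perfect}).
\item The complement of $V\times I$ in an $n$-connected $(2n+2)$-manifold can be sliced into standard pieces so that every level is again $V$. Two such complements differ by regluings of determinant $1$ if the intersection forms have the same rank and determinant (Proposition~\ref{prop:slice}).
\end{enumerate}
An intersection form has the rank and determinant of a hyperbolic form precisely if its signature is divisible by $4$, so the theorem follows. The case $n=1$ uses (i) and one explicit example.

\subsection*{Previous work}
The proof in \cite{KR20} rests on the theorems of Madsen--Weiss \cite{MW07} and Galatius--Randal-Williams \cite{GRW14,GRW18} on the homology of moduli spaces, and on calculations with Thom spectra from \cite{GRW16}. The closest work to ours is Krannich's computation of the mapping class groups of $W_g$ for $n\ge3$ odd \cite{Kra20}, from which the existence of the bundles can also be extracted. It avoids moduli spaces and applies in low genus, so we claim no novelty for the bound $3$. It uses Kreck's extensions \cite{Kre79}, Wall's classification of highly connected manifolds \cite{Wal62}, and the homology of $\mathrm{Sp}_{2g}(\Z)$ and its theta subgroup. Our proof of Theorem~\ref{thm:A} needs none of these, nor the classification of unimodular forms. It treats $n=3,7$ like every other odd $n\ge3$.

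Several ideas are borrowed. Section~\ref{sec:handlebodies} reproves a part of Wall's description of the diffeomorphisms of handlebodies \cite{Wal63}. The slicing in (iii) is an analogue of the trisections and multisections of $4$-manifolds \cite{GK16,IN20}. That fiberwise null-bordisms force characteristic numbers to vanish is familiar (see e.g.\ \cite{GT11}), and a determinant also governs the signature modulo $4$ in \cite{HKR07}. For $n=1$, Theorem~\ref{thm:A} is due to Meyer \cite{Mey73}, and we use the lantern relation as in \cite{Har83,EKKOS02}. For collar twists and their relation to non-spin bundles, see \cite{Kre79,BKKT23,Lin26}.

\section{Diffeomorphisms of handlebodies}\label{sec:handlebodies}
This section establishes observation (ii). We first recall the classical results on which the proof of Theorem~\ref{thm:A} is based; see \cite{Sma62,Mil65}, \cite{Hud70}, and \cite{Cer70}, respectively. All manifolds are smooth and compact, and $I=[0,1]$.

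\begin{thm}[Smale, Hudson, Cerf]\label{thm:classical}\
\begin{enumerate}
\item Let $N$ be a simply connected cobordism of dimension $d\ge6$ between simply connected manifolds $\partial_0N$ and $\partial_1N$, which is a product between their boundaries. If $\oH_*(N,\partial_0N)$ is free and concentrated in one degree $3\le k\le d-3$, then $N$ arises from $\partial_0N\times I$ by attaching $k$-handles whose cores represent any prescribed basis. In particular, $N$ is a product if this homology vanishes.
\item Concordant embeddings of a closed manifold in codimension at least $3$ are isotopic.
\item If $P$ is simply connected of dimension at least $5$, then the group of diffeomorphisms of $P\times I$ fixing $P\times\{0\}\cup\partial P\times I$ is connected.
\end{enumerate}
\end{thm}

\subsection{Framed links}
Fix the standard handlebody $V=\natural^3(S^n\times D^{n+1})\subset\R^{2n+1}$ and a disk $D=D^{2n}$ in its boundary $W=W_3$, away from the first summand. A \emph{framed link} is an orientation-preserving embedding $\psi=(\psi_1,\psi_2,\psi_3)$ of three copies of $S^n\times D^{n+1}$ in the interior of $V$. Slightly shrinking the three summands gives a framed link $\phi$, whose cores form a basis $e_1,e_2,e_3$ of $H=\oH_n(V)$. We write $\Gamma=\pi_0\Diff(V,D)$ for the group of isotopy classes of diffeomorphisms fixing a neighborhood of $D$, and $G\subset\Gamma$ for the subgroup acting on $H$ with determinant $1$.

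For the rest of this section, $n\ge3$ is odd. Let $V_0\subset V$ be the union of a half-ball neighborhood $B$ of $D$, the image of $\phi$, and three tubes joining its components to $B$. The closure of $V\setminus V_0$ is a collar on the simply connected manifold $\overline{W\setminus B}$.

\begin{lem}\label{lem:realize}
Every framed link $\psi$ that represents a basis of $H$ has the form $a\phi$ with $a\in\Diff(V,D)$. In particular, $G\to\SL(H)$ is onto, and every orientation-preserving embedding of $S^n\times D^{n+1}$ in the interior of $V$ that represents a primitive class has the form $a\phi_1$ with $a$ of determinant $1$.
\end{lem}

\begin{proof}
Take $B$ disjoint from $\psi$. Joining the components of $\psi$ to $B$ by tubes extends $\id_B\sqcup\psi\phi^{-1}$ to an embedding $V_0\to V$, which is a homotopy equivalence. The closure of the complement of its image is simply connected by general position, so it is an $h$-cobordism by excision, and a collar by Theorem~\ref{thm:classical}(i). The embedding therefore extends to a diffeomorphism.

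For the remaining claims, note that a primitive vector extends to a basis of determinant $1$, and that classes in $H$ are represented by disjoint embedded spheres by general position. Their normal bundles are stably trivial of rank $n+1$, hence trivial.
\end{proof}

\begin{lem}\label{lem:isotopy}
Two homotopic embeddings of a disjoint union of $n$-spheres in the interior of $V$ are isotopic if corresponding pairs of components have the same linking number in $\R^{2n+1}$.
\end{lem}

\begin{proof}
A generic homotopy gives immersed cylinders $S^n\times I\to V\times I$ with isolated double points. The intersection number of two different cylinders is a difference of linking numbers, so it vanishes. Adding kinks makes the self-intersection numbers vanish too. The Whitney trick now yields a concordance, and Theorem~\ref{thm:classical}(ii) applies.
\end{proof}

\subsection{Commutators}

\begin{prop}\label{prop:perfect}
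The group $G$ is perfect.
\end{prop}

\begin{proof}
As $\SL_3(\Z)$ is perfect, it suffices to show that the kernel $K$ of $G\to\SL(H)$ lies in $[G,G]$. For $h\in G$ and disjoint $n$-cycles $x,y$ in $V$, put
\[b_h(x,y)=\lk(hx,hy)-\lk(x,y).\]
Changing $x$ by a boundary $\partial c$ changes both terms by the intersection number of $c$ and $y$, so $b_h$ is a bilinear form on $H$. It is symmetric since $n$ is odd. The derivative $V\to\mathrm{GL}^+_{2n+1}(\R)$ of $h$ induces a morphism $d_h\colon H=\pi_nV\to\pi_n\SO(2n+1)$. The pair $\rho(h)=(b_h,d_h)$ satisfies $\rho(hk)=k^*\rho(h)+\rho(k)$. Hence $\rho$ is a homomorphism on $K$, and $\rho(a^{-1}ha)=a^*\rho(h)$ for $a\in G$ and $h\in K$.

For $h\in K$, the framed sphere $h\phi_i$ is by Lemma~\ref{lem:isotopy} isotopic to $\phi_i$ with its framing twisted by some $\xi_i\in\pi_n\SO(n+1)$. Then
\begin{equation}\label{eq:diagonal}
b_h(e_i,e_i)=\chi(\xi_i)\quad\text{and}\quad d_h(e_i)=\bar\xi_i,
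\end{equation}
where $\chi$ is the Euler number, suitably signed, and $\bar\xi$ is the stabilization of $\xi$. These two invariants determine $\xi_i$, because the kernel of stabilization is generated by the class of $TS^{n+1}$, which has Euler number $\pm2$.

\emph{The morphism $\rho$ is injective on $K$.} Suppose $\rho(h)=0$. By Lemma~\ref{lem:isotopy} and isotopy extension, we may assume that $h$ fixes the cores of $\phi$, and then by \eqref{eq:diagonal} that it fixes the image of $\phi$. Shrinking $B$, we may assume that $h$ fixes $B$, and by general position that it fixes the core arcs of the three tubes. It may still twist the normal framing of the $i$th arc by the generator of $\pi_1\SO(2n)\cong\Z/2$. This is undone by the isotopy that rotates the factor $D^{n+1}$ of $\phi_i$ once, fixing the axis through the foot of the arc. So we may assume that $h$ fixes $V_0$. It is then supported in a collar, and isotopic to the identity by Theorem~\ref{thm:classical}(iii).

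\emph{The image of $K$.} For $u,v\in H^*$ and $\xi\in\pi_n\SO(n+1)$, put
\[\beta(u,v)=(u\otimes v+v\otimes u,\,0)\quad\text{and}\quad\gamma_\xi(u)=(\chi(\xi)\,u\otimes u,\ u\cdot\bar\xi).\]
Let $u_1,u_2,u_3$ be the basis dual to the $e_i$. By \eqref{eq:diagonal}, each $\rho(h)$ with $h\in K$ is an integral combination of the $\beta(u_i,u_j)$ for $i\ne j$ and the $\gamma_\xi(u_i)$. These elements do lie in $\rho(K)$: apply Lemma~\ref{lem:realize} to the link obtained from $\phi$ by tubing $\phi_i$ to a meridian of $\phi_j$, or by twisting the framing of $\phi_i$.

Finally, for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{align*}
\beta(u_i,u_k+u_j)-\beta(u_i,u_k)&=\beta(u_i,u_j),\\
\gamma_\xi(u_j+u_i)-\gamma_\xi(u_j)&=\gamma_\xi(u_i)+\chi(\xi)\,\beta(u_i,u_j).
\end{align*}
Both left sides have the form $a^*\rho(h)-\rho(h)=\rho(a^{-1}hah^{-1})$, with $h\in K$ and $a\in G$ lifting an elementary matrix. So $K$ is generated by commutators in $G$.
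\end{proof}

\section{Bundles from regluing}\label{sec:regluing}
In this section we establish observations (i) and (iii) and deduce Theorem~\ref{thm:A}. The first subsection applies to all $n\ge1$.

\subsection{Cobordisms of handlebodies}
By a \emph{cobordism} we now mean an oriented $(2n+2)$-manifold $N$ with corners whose boundary consists of two ends $\partial_0N$ and $\partial_1N$, each identified with $V$, and a side between them. The side is a $W$-bundle over $I$ with a trivialized $D$-subbundle that matches $D\subset V$ at both ends. Transport along the side defines the \emph{monodromy} $\mu(N)\in\pi_0\Diff(W,D)$. If it is trivial, a trivialization of the side identifies $\partial N$ with $\partial(V\times I)$. We write $NN'$ for the result of gluing $\partial_1N$ to $\partial_0N'$, and use the following examples.
\begin{itemize}[leftmargin=*]
\item For $a\in\Gamma$, let $[a]$ be $V\times I$ with its ends identified by $\id$ and $a$.
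\item Let $T$ be $V\times I$ with an $(n+1)$-handle attached along $\phi_1$. In the upper end, the first summand is replaced by $D^{n+1}\times S^n$. We identify this end with $V$ by exchanging the two factors, composing with a reflection if the orientation requires it, and leaving the other summands alone. The belt sphere with its product framing then becomes $\phi_1$, up to reflections.
\item Let $C$ be defined in the same way, with handles along all three $\phi_i$.
\end{itemize}
We call $N'$ a \emph{regluing} of $N$ if there are cobordisms $N_i$ and elements $a_i\in[\Gamma,\Gamma]$ with
\[N=N_1N_2\cdots N_k\quad\text{and}\quad N'=[a_0]N_1[a_1]N_2\cdots N_k[a_k].\]
In this case $\mu(N)$ and $\mu(N')$ agree modulo commutators.

\begin{lem}\label{lem:reglue}
If $N'$ is a regluing of $N$ and both have trivial monodromy, then the closed manifold $N'\cup-N$ is bordant to the total space of a $W$-bundle over a closed oriented surface with a trivial $D$-subbundle.
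\end{lem}

\begin{proof}
Since $a_i$ is a product of commutators, its mapping torus extends to a bundle $\mathcal V_i$ with fiber $V$ and structure group $\Diff(V,D)$ over an oriented surface $S_i$ with one boundary circle. This circle is the union of two arcs, over which $\mathcal V_i$ restricts to $[\id]$ and $[a_i]$. Write $N=[\id]N_1[\id]\cdots N_k[\id]$ and glue each $\mathcal V_i$ to $N\times I$ along the corresponding copy of $[\id]$ in $N\times\{1\}$.

The boundary of the result has two parts. One is the union $P$ of $N'$, $-N$, $\partial_0N\times I$, and $\partial_1N\times I$. The other is a $W$-bundle $E_0$ with a trivial $D$-subbundle over the surface $I^2\cup\bigcup_iS_i$. It is trivialized over the boundary circle of this surface, since both sides are trivialized. As $P\cup E_0$ bounds, the manifolds $P\cup(W\times I^2)$ and $E_0\cup(W\times I^2)$ are bordant when suitably oriented. The first is $N'\cup-N$, and the second is the required bundle.
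\end{proof}

\subsection{Slicing highly connected cobordisms}
Let $n\ge3$ be odd and let $N$ be an $n$-connected cobordism. The groups $\oH_*(N,\partial_jN)$ vanish in degrees $*\le n$ for $j=0,1$. By duality they are thus free and concentrated in degree $n+1$, and the intersection pairing between $F_0=\oH_{n+1}(N,\partial_0N)$ and $F_1=\oH_{n+1}(N,\partial_1N)$ is perfect. With $L=\oH_{n+1}(N)$, there are exact sequences
\[0\longrightarrow L\longrightarrow F_j\overset{\partial}{\longrightarrow}H\longrightarrow0\qquad(j=0,1).\]
The \emph{rank} $r$ of $N$ is the rank of $L$. Choose a basis $x_1,\dots,x_r$ of $L$ and lifts $y_i\in F_0$ and $z_i\in F_1$ of the $e_i$. The \emph{sign} $\varepsilon(N)=\pm1$ is the determinant of the pairing in the bases
\[(x_1,\dots,x_r,y_1,y_2,y_3)\quad\text{and}\quad(x_1,\dots,x_r,z_1,z_2,z_3).\]
It is independent of the choices, and $\varepsilon([a]N[b])=\det(a)\det(b)\,\varepsilon(N)$.

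\begin{prop}\label{prop:slice}
Two $n$-connected cobordisms of the same rank and sign are regluings of each other.
\end{prop}

\begin{proof}
We show by induction on $r$ that
\begin{equation}\label{eq:normal}
N=[a_0]T[a_1]T\cdots T[a_r]C[b]\quad\text{with }a_i\in G\text{ and }\det(b)=(-\delta)^r\varepsilon(C)\varepsilon(N),
\end{equation}
where $\delta=\pm1$ depends only on $T$. Two such products with the same $r$ and $\det(b)$ differ by inserting elements of $G$, so this suffices by Proposition~\ref{prop:perfect}.

If $r=0$, then $F_0\cong H$. By Theorem~\ref{thm:classical}(i), $N$ arises by attaching handles along a framed link representing $e_1,e_2,e_3$. Lemma~\ref{lem:realize} gives $N=[a_0]C[b]$ with $a_0\in G$, as claimed.

Let $r>0$ and pick a primitive $x\in L$. We first find $y\in F_0$ such that
\[y\cdot x=1\quad\text{and}\quad\partial y\in H\text{ is primitive}.\]
As $x$ is primitive in $F_1$, there is a $y'\in F_0$ with $y'\cdot x=1$. A complement of $L$ in $F_0$ has rank $3$, so it contains a primitive vector $w$ with $w\cdot x=0$. Choose $\lambda\colon H\to\Z$ with $\lambda(\partial w)=1$. Then $y=y'+(1-\lambda(\partial y'))w$ satisfies $y\cdot x=1=\lambda(\partial y)$.

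By Theorem~\ref{thm:classical}(i), $y$ is the core of a handle in a decomposition of $N$ into $(n+1)$-handles. Attaching this handle first and applying Lemma~\ref{lem:realize} to its attaching map, we obtain $N=[a_0]TN_1$ with $a_0\in G$. Dropping $[a_0]$ does not affect the sign, so we assume $N=TN_1$ and $\partial y=e_1$. The cobordism $N_1$ consists of $(n+1)$-handles, so it is $(n-1)$-connected. The homology of $(N,N_1)$ is generated by the cocore of $T$, which gives an exact sequence
\[0\longrightarrow\oH_{n+1}(N_1)\longrightarrow L\overset{y\,\cdot}{\longrightarrow}\Z\longrightarrow\oH_n(N_1)\longrightarrow0.\]
As $y\cdot x=1$, it follows that $N_1$ is $n$-connected of rank $r-1$.

It remains to compare the signs. Take $x_r=x$ and $y_1=y$, and subtract multiples of $x$ to make $x_1,\dots,x_{r-1}$ and the $z_i$ orthogonal to $y$. In the matrix defining $\varepsilon(N)$, the row of $y$ then has a single nonzero entry, a $1$ in position $(r+1,r)$. So $\varepsilon(N)=-m$, where $m$ is the complementary minor. By excision, the analogues of $F_0$ and $F_1$ for $N_1$ are $F_0/\Z y$ and $y^\perp\subset F_1$, with the induced pairing. The boundary map $F_0/\Z y\to\oH_n(\partial_1T)=H$ sends $x$ to $y\cdot x=1$ times the suitably oriented belt sphere, that is, to $\delta e_1$ for a sign $\delta$ depending only on $T$. For $i=2,3$ it sends $y_i$ to $e_i$ modulo $e_1$, as one sees by mapping to $\oH_n(T)=H/\Z e_1$. Hence $\varepsilon(N_1)$ may be computed in the bases
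\[(x_1,\dots,x_{r-1},\delta x,y_2,y_3)\quad\text{and}\quad(x_1,\dots,x_{r-1},z_1,z_2,z_3).\]
This gives $\varepsilon(N_1)=\delta m=-\delta\varepsilon(N)$, and \eqref{eq:normal} follows by induction.
\end{proof}

\subsection{Realizing bordism classes}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to treat $M=W$. Indeed, if $M=W\sharp M'$, then the fiberwise connected sum of a $W$-bundle over $S$ with $M'\times S$ changes the bordism class by $[M'\times S]=0$.

If $n$ is even, then $\Lambda=0$. The only Wu class of positive degree that could be nonzero on an $n$-connected $(2n+2)$-manifold has odd degree $n+1$, so it vanishes. Hence so do the Stiefel--Whitney numbers, and there are no Pontryagin numbers. The case $n=1$ is Lemma~\ref{lem:surfaces} below, since the signature identifies $\Bord_4$ with $\Z$.

Let $n\ge3$ be odd and let $X$ be a closed $n$-connected $(2n+2)$-manifold with $\sigma(X)\equiv0\pmod4$. Its intersection form has even rank $2k$ and $k-\sigma(X)/2$ negative eigenvalues. Its determinant is therefore $(-1)^k$, the same as for $X'=\sharp^k(S^{n+1}\times S^{n+1})$. Let $N_0$ be the complement of the interior of the standard $V\times I\subset S^{2n+2}$. This is a cobordism with trivial monodromy, and it is $n$-connected by general position. Connected sum with $X$ or $X'$ increases the rank by $2k$ and multiplies the sign by $(-1)^k$. So $N_0\sharp X$ is a regluing of $N_0\sharp X'$ by Proposition~\ref{prop:slice}, and by Lemma~\ref{lem:reglue} the manifold
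\[(N_0\cup-N_0)\,\sharp\,X\,\sharp\,(-X')\]
is bordant to a bundle of the required type. The double $N_0\cup-N_0$ and $X'$ both bound, so this bundle represents $[X]$.
\end{proof}

\begin{lem}[Meyer]\label{lem:surfaces}
For $n=1$, there is a $W$-bundle over a closed oriented surface with a trivial $D$-subbundle whose total space has signature $\pm4$.
\end{lem}

\begin{proof}
Let $t\in\Gamma$ be the twist along a meridian disk of the first summand of $V$, and $s\in\Gamma$ the twist along the disk that separates this summand from the rest. Twists along nonseparating disks are all conjugate to $t$. The group $\Gamma$ embeds in $\pi_0\Diff(W,D)$, so the lantern relation \cite[\S5.1]{FM12} applies to disk twists. Write $V$ as two balls glued along four disks, with $D$ on the second ball. The lantern on the first ball involves seven nonseparating disks, so $4t=3t$ in $\oH_1(\Gamma)$. Alternatively, write $V$ as two balls glued along three disks, with the first summand attached to the first ball and $D$ on the second. Now the lantern gives $s+3t=3t$. Hence $s,t\in[\Gamma,\Gamma]$.

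The monodromies of $T$ and $[t]T$ are supported in the one-holed torus of the first summand. They act on its first homology with trace $0$ and $\pm1$, respectively, so their twelfth powers act trivially and are thus powers of the boundary twist $s|_W$. For suitable $i$ and $j$, the cobordisms
\[N=T^{12}[s^i]\quad\text{and}\quad N'=([t]T)^{12}[s^j]\]
therefore have trivial monodromy, and $N'$ is a regluing of $N$.

Both consist of twelve $2$-handles. The first is attached along $e_1$, and each later one along the belt circle of its predecessor. The eleven spheres formed by the cocore of one handle and the core of the next are a basis of $\oH_2$. Consecutive spheres meet once and the others are disjoint. The self-intersection numbers are all $0$ in $N$, and all $1$ or all $-1$ in $N'$. The eigenvalues of the intersection matrices are thus $2\cos(k\pi/12)$ and $2\cos(k\pi/12)\pm1$ for $1\le k\le11$. This gives $\sigma(N)=0$ and $\sigma(N')=\pm(7-3)$, so the claim follows from Lemma~\ref{lem:reglue} and Novikov additivity.
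\end{proof}

\section{Bordism classes of total spaces}
This final section proves Theorem~\ref{thm:B}. Throughout, $M$ is $(n-1)$-connected and almost parallelizable, and $\pi\colon E\to S$ is an $M$-bundle over a closed oriented surface. Fiber sum realizes the addition of bordism classes, so we may take $S$ connected.

\subsection{The inclusion}
For $n$ odd, the signature formula of Atiyah and Meyer \cite{Ati69,Mey72} reads $\sigma(E)=\pm4\langle c_1(\mathcal H),[S]\rangle$. Here $\mathcal H$ is the bundle with fibers $\oH^n(M;\R)$, equipped with a complex structure compatible with the intersection form. So $\sigma(E)$ is divisible by $4$ for all $n$. This shows $[E]\in\Lambda$ for $n=1$, as every oriented $4$-manifold is bordant to a simply connected one. For $n=2$ we have $\Bord_6=0$.

From now on let $n\ge3$. Then $\pi$ has a section and $\oH^2(E;\Z/2)\cong\oH^2(S;\Z/2)\cong\Z/2$. The class $w_2(E)\in\Z/2$ vanishes if and only if the section has trivial normal bundle, and it is additive under fiber sum.

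\begin{lem}\label{lem:spin}
If $E$ is spin, then $[E]\in\Lambda$. If $n$ is even or $S=S^2$, then $[E]=0$.
\end{lem}

\begin{proof}
The section and generators of $\pi_nM$ define an $n$-connected map $S\vee\bigvee S^n\to E$. The bundle $TE$ is trivial on the spheres, as $M$ is almost parallelizable, and it is trivial on $S$ if $E$ is spin. In that case it is trivial on the $n$-skeleton, so surgery makes $E$ $n$-connected \cite[Thm 3]{Mil61}.

For the second claim, note that up to degree $n+1$ the cohomology of $E$ lies in degrees $0,1,2,n,n+1$. The Wu classes of odd degree vanish. So does $v_n$, since $\oH^n(E;\Z/2)$ injects into $\oH^n(M;\Z/2)$. If $S=S^2$, then $\oH^{n+1}(E)=0$. In both cases the total Wu class is thus $1+v_2$, which is pulled back from $S$, so the Stiefel--Whitney numbers vanish. For $n$ even there are no Pontryagin numbers. For $n$ odd and $S=S^2$, the only positive degree divisible by $4$ in which $E$ has cohomology is $2n+2$. The only Pontryagin number that could be nonzero is then a multiple of $\sigma(E)=0$.
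\end{proof}

\begin{lem}\label{lem:twist}
A non-spin $E$ exists if and only if $\tau_M$ lies in the commutator subgroup of $\pi_0\Diff(M,D^{2n})$. If $\tau_M=1$, then one exists over $S^2$.
\end{lem}

\begin{proof}
Let $S_0$ be the complement of an open disk in $S$. Trivializing a tubular neighborhood of the section over $S_0$ reduces the structure group of $E_0=E|_{S_0}$ to $\Diff(M,D^{2n})$. Over $\partial S_0$, this trivialization differs from one over the disk by the class $w_2(E)\in\Z/2\cong\pi_1\SO(2n)$. If $E$ is not spin, the boundary monodromy of $E_0$, which is a product of commutators, is therefore $\tau_M$.

Conversely, writing $\tau_M$ as a product of $k\ge0$ commutators gives such an $E_0$ over a surface of genus $k$. The isotopy from $\tau_M$ to the identity that rotates $D^{2n}$ once closes it up to a non-spin bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i) and of the ``if'' part of (ii)]
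Lemma~\ref{lem:spin} gives (i), and also (ii) for $n$ even. Let $n$ be odd, $M$ not exceptional, and $E$ not spin. Then $\tau_M=1$ by Lemma~\ref{lem:twist}, so there is a non-spin bundle $E'$ over $S^2$. The fiber sum of $E$ and $E'$ is spin and $[E']=0$, so $[E]\in\Lambda$ by Lemma~\ref{lem:spin}.
\end{proof}

Rotating a plane in the factor $D^{n+1}$ of every summand of $\natural^g(S^n\times D^{n+1})$ defines a circle action on $W_g$. It has a fixed point at which it generates $\pi_1\SO(2n)$. Hence $\tau_{W_g}=1$, and $W_g$ is not exceptional.

\subsection{Exceptional fibers}
The rest of the paper serves only to show that the exceptional manifolds have to be excluded. Let $n\ge3$ be odd. For a diffeomorphism $f$ of $D^{2n}$ that is the identity near the boundary, write $\Sigma_f\in\Theta_{2n+1}$ for the associated twisted sphere.

\begin{lem}\label{lem:disk}
If $\Sigma_f$ bounds an $n$-connected manifold $Y$ with signature divisible by $4$, then $f$, placed in a disk in $W\setminus D$, lies in the commutator subgroup of $\pi_0\Diff(W,D)$.
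\end{lem}

\begin{proof}
Form the boundary connected sum $N_0\natural Y$ along $\partial_1N_0$. Its upper end $V\sharp\Sigma_f$ arises from $V$ by cutting off a half-ball and regluing it by $f$. It is therefore diffeomorphic to $V$ by a map that is the identity outside the half-ball and restricts to $f^{\pm1}$ on $W$. This makes $N_0\natural Y$ an $n$-connected cobordism with monodromy $f^{\pm1}$. As in the proof of Theorem~\ref{thm:A}, it is a regluing of $N_0\sharp X'$, which has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
We have already treated $W_g$. Homotopy $10$-spheres $\Sigma$ with $\alpha(\Sigma)\ne0$ exist \cite{Hit74}. Let $M=W_g\sharp\Sigma$ with $g\ge3$. Collar twists are additive under connected sum \cite[Prop.\,1.1]{BKKT23} and $\tau_{W_g}=1$, so $\tau_M$ is supported in the complement of a disk in $\Sigma$, which is again a disk. Move this disk into the summand $W_3$. Since $\Theta_{11}=\mathrm{bP}_{12}$ \cite{KM63}, every homotopy $11$-sphere bounds a sum of $E_8$-plumbings. So Lemma~\ref{lem:disk} shows that $\tau_M$ is a product of commutators, and Lemma~\ref{lem:twist} provides a non-spin $M$-bundle $E$.

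Zhang's congruence \cite{Zha93} states the following. If $Z$ is a closed oriented $(8k+4)$-manifold and $c\in\oH^2(Z;\Z)$ reduces to $w_2(Z)$, then $\langle\hat{\mathcal A}(Z)e^{c/2},[Z]\rangle$ is congruent modulo $2$ to the $\alpha$-invariant of a submanifold dual to $c$. Apply this to $Z=E$ and the class $c$ dual to a fiber. As $c^2=0$ and $\hat{\mathcal A}(E)$ has no term of degree $10$, we obtain
\[\hat A(E)\equiv\alpha(M)=\alpha(\Sigma)=1\pmod2.\]
A $5$-connected $12$-manifold is spin and so has even $\hat A$-genus \cite{AH59}. Hence $[E]\notin\Lambda$, and $M$ is exceptional by the ``if'' part of (ii).
\end{proof}

\begin{rem}
In this example $\tau_M\neq1$ although $\mathrm{coker}(J)_{11}=0$, contrary to a criterion recalled in the introduction of \cite{Kra20}. Here is an independent check. The collar twist of $\Sigma$ is $\eta\cdot\Sigma\in\Theta_{11}=\pi_{11}(\mathrm{PL}/\mathrm O)$ \cite[\S1.3]{BKKT23}. It lifts to a torsion class in $\pi_{11}\mathrm{PL}$ that maps to $\eta^2\mu_9\ne0$ in the stable stem. Such a class does not lie in the subgroup $\pi_{11}\mathrm O\cong\Z$, so $\eta\cdot\Sigma\ne0$.
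\end{rem}

For the remaining implication we quote two results.
\begin{itemize}[leftmargin=*]
\item A class in $\pi_0\Diff(M,D^{2n})$ that fixes neighborhoods of embedded spheres generating $\oH_n(M)$ has a representative supported in a disk \cite[Prop.\,3]{Kre79}.
\item Let $Y$ be an $n$-connected $(2n+2)$-manifold bounded by a homotopy sphere. If $\sigma(Y)=0$ and, in case $n+1=4k$, also $p_k^2(Y)=0$, then $\partial Y$ is the standard sphere. This follows from \cite{Wal62} and, for $n\equiv1\pmod 8$, \cite[Cor.\,3.2, Thm 3.4]{Sch72}; see also \cite[\S3]{Kra20}.
\end{itemize}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:B}(ii)]
Let $M$ be exceptional and let $E=E_0\cup(M\times D^2)$ be a non-spin bundle as in Lemma~\ref{lem:twist}. Suppose that $E$ is bordant to an $n$-connected manifold $X$. By the first quoted result, $\tau_M$ is represented by some $f$ supported in a disk $D'$, so $\partial E_0$ is the mapping torus of $f$. As in \cite[\S3]{Kra20}, glue $(M\setminus\mathrm{int}\,D')\times D^2$ to $E_0$ to obtain a manifold $Y$ with boundary $\pm\Sigma_f$.

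By the Alexander trick, coning off $\partial Y$ gives a topological $M$-bundle $E_0\cup(M\times D^2)$ over $S$. Its section lies in $Y$ and has trivial normal bundle. So $Y$ can be made $n$-connected by interior surgeries, as in Lemma~\ref{lem:spin}. Both $M\times D^2$ and $(M\times D^2,M\times S^1)$ have no cohomology in degree $n+1$. Hence $\sigma$ and $p_k^2$ of both $Y$ and $E$ are computed in $E_0$, and they agree. The second quoted result, applied to $Y\sharp(-X)$, shows that $\Sigma_f$ is standard. Thus $f$ is isotopic to the identity relative to $\partial D'$ \cite{Cer70}, which contradicts $\tau_M\ne1$.
\end{proof}

\end{document}
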